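\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\para}[1]{\medskip\refstepcounter{lemma}%
  \noindent\textbf{\thelemma\ #1.}\ }
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\ov}{\overline}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\vir}{\mathrm{vir}}
\DeclareMathOperator{\Pot}{Pot}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ev}{ev}

\title{Characteristic numbers of rational curves\\
in $\P^1\times\P^1$ with any number of cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
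We determine the characteristic numbers of irreducible rational curves in
$\P^1\times\P^1$ with $k$ cusps, for every $k$ and every bi-degree. An explicit
transformation turns their generating function into a twisted Gromov--Witten
potential of the threefold of tangent directions, which is computed by
associativity. The main step is a closed formula for the contribution of a
multiple cover of a rule with any number of curves attached to it.
\end{abstract}

\section*{Introduction}

The characteristic numbers of a family of curves count the members that pass
through given points and touch given curves. For rational curves in homogeneous
spaces they were found by Graber, Kock and Pandharipande~\cite{GKP}. Much is
also known about rational curves with one cusp. In the plane,
Pandharipande~\cite{P} treated point conditions and Ernstr\"om and
Kennedy~\cite{EK} treated tangencies. Kock~\cite{K} gave differential equations
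for the one-cusp numbers of both $\P^2$ and $\P^1\times\P^1$. Later work covers
projective spaces~\cite{Ng} and, with point conditions, del Pezzo
surfaces~\cite{BDMP} and toric surfaces~\cite{GS}, always with a single cusp.
Kazarian's universal polynomials~\cite{Kaz} allow several cusps, but they
require the linear system to be sufficiently ample compared with the number of
all singular points, nodes included. Rational curves leave that range as the
degree grows.

Here we remove the restriction on the number of cusps from Kock's count on
$\P^1\times\P^1$. Theorem~\ref{main} gives a recursion for the number of
irreducible rational curves of any bi-degree, with any number of unassigned
cusps, subject to any combination of point, tangency and flag conditions. Its
only initial values are those for points and for curves of bi-degree $(1,1)$.

As in~\cite{EK}, we lift the curves to the threefold $Y$ of tangent directions.
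The number of cusps is then recorded by the homology class of the lift. Lifts
are Legendrian, and Legendrian stable maps form the zero scheme of a section of
a vector bundle. This description is taken from the work of Amorim~\cite{A} and
Muratore~\cite{M1} on contact curves in projective space. The idea of isolating
the irreducible curves by subtracting trees appears, in the same setting,
in~\cite{M2}.

The new difficulty is that $Y$ is not homogeneous, and that the lifted rules
have normal bundle $\OO\oplus\OO(-2)$. Their multiple covers give components of
arbitrarily large excess dimension, which contribute even if only point
conditions are imposed. We show that at the relevant points these components are
smooth and open in the zero scheme, and we evaluate their excess integrals in
closed form (Proposition~\ref{weights}). Conditions on the position of a cusp,
and prescribed triple contacts, are not covered; see Remark~\ref{limits}.

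\section{Preliminaries}

\para{The threefold of tangent directions}
We work over $\mathbb C$, with rational cohomology. Put $S=\P^1\times\P^1$ and
$G=\mathrm{PGL}_2\times\mathrm{PGL}_2$, and let $h_1,h_2$ be the point classes
of the two factors. Let $\pi:Y\to S$ be the bundle of lines in $T_S$. Let $L$ be
the quotient of $\pi^*T_S$ by the tautological line, and $\lambda=c_1(L)$. Then
$L$ is globally generated and $c_1(Y)=2\lambda$. The natural map
$\alpha:T_Y\to L$ is the contact form. Near any point, after exchanging the
factors if necessary, we have coordinates $(x,y,p)$ with
\[
\alpha=dy-p\,dx .
\]

The horizontal and the vertical directions form two disjoint divisors
$\iota_i:D_i\to Y$, of class $D_i=\lambda-2h_i$. The $G$-orbits in $Y$ are
$D_1$, $D_2$ and their complement. Each $D_i$ is a copy of $S$. Let
$\rho_1:D_1\to\P^1$ be the function $y$, and $\rho_2:D_2\to\P^1$ the function
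$x$. The fibres of $\rho_i$ are called \emph{rules}, and their class is denoted
by $A_i$. The word \emph{fibre}, applied to a curve in $Y$, means a fibre of
$\pi$; its class is $F$. We have
\[
H^*(Y)=\Q[h_1,h_2,\lambda]/(h_1^2,\,h_2^2,\,D_1D_2),\qquad
\pt=\lambda h_1h_2 ,
\]
and $A_1=D_1h_2$, $A_2=D_2h_1$, $F=h_1h_2$ is the basis dual to
$h_1,h_2,\lambda$. An effective curve class is thus
$\beta=aA_1+bA_2+eF$ with $a,b,e\ge0$. We call $e$ its \emph{degree}.

On $D_1$ we have $\lambda=2h_2$, and the normal bundle is $\OO(-2,2)$;
similarly for $D_2$. An irreducible curve outside $D_1\cup D_2$ satisfies
\begin{equation}\label{bound}
e\ge 2a,\qquad e\ge 2b .
\end{equation}
Hence the irreducible curves of degree zero are the rules. For
$\gamma\in H^*(Y)$ we write
\[
\gamma_{(i)}=\rho_{i*}\,\iota_i^*\gamma\in H^*(\P^1).
\]

\para{Legendrian curves}
A curve in $Y$ is Legendrian if $\alpha$ vanishes on it. An irreducible
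Legendrian curve is either a fibre or the tangent lift of its image in $S$.
Consider a rational curve of bi-degree $(a,b)$ whose parametrisation has a
ramification divisor of degree $k$. The tautological line has degree $2+k$ on
its lift, so the lift has degree
\begin{equation}\label{degree}
e=2a+2b-2-k .
\end{equation}
For $e>0$, let $Z_\beta\subset M_{0,0}(Y,\beta)$ be the scheme of maps
$f:\P^1\to Y$, birational onto their image, with $f^*\alpha=0$. Let $\ov Z_\beta$
be its closure in the space of stable maps. By~\eqref{bound}, the only such
curves with $e\le3$ are the fibres and the lifts of smooth $(1,1)$-curves. The
latter have class $\Theta=A_1+A_2+2F$.

\begin{lemma}\label{general}
The scheme $Z_\beta$ is empty or of pure dimension $e+1$, and it is smooth at
every immersion. The general member of each component is an immersion transverse
to $D_1$ and $D_2$. Unless it is a fibre, every singular branch of its image in
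$S$ is an ordinary cusp.
\end{lemma}

\begin{proof}
Every component of $M_{0,0}(Y,\beta)$ has dimension at least $2e$, and
$f^*\alpha\in H^0(\OO(e-2))$ gives $e-1$ equations. So every component of
$Z_\beta$ has dimension at least $e+1$.

To a first-order Legendrian deformation $(\delta x,\delta y,\delta p)$ of $f$,
attach its image $\sigma=\delta y-p\,\delta x$ in $H^0(f^*L)=H^0(\OO(e))$. Let
primes denote derivatives in a local parameter $\tau$. Linearising $y'=px'$ gives
\begin{equation}\label{sigma}
\sigma'=x'\,\delta p-p'\,\delta x .
\end{equation}
If $\sigma=0$, the deformation is therefore generically tangent to the curve:
it is a torsion section of the normal sheaf. At an immersion it is then trivial,
which proves smoothness there. It is also trivial if it is tangent, at a general
point, to a component with its reduced structure. This is the lemma of Arbarello
and Cornalba \cite[Lemma~2.3]{CH}: at a general point of a reduced family of
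birational maps, the image of the Kodaira--Spencer map contains no nonzero
torsion section. Thus each component has dimension $e+1$, and at its general
point \emph{every} $\sigma\in H^0(\OO(e))$ comes from a tangent vector to the
reduced component.

Suppose the general member has a point violating one of the remaining claims.
Follow this point in the family, and place it at $\tau=0$. If $f$ is not
immersive there, then $x'(0)=p'(0)=0$. If $f$ is tangent to $D_1$, then
$p'(0)=\delta p(0)=0$. In both cases $\sigma'(0)=0$ for all $\sigma$, which is
impossible as $e\ge1$. The same applies to $D_2$.

At a singular branch of the image we now have $x'(0)=0\ne p'(0)$, and the branch
is an ordinary cusp unless $x''(0)=0$. In that case, since $(\delta x)'(0)=0$,
equation~\eqref{sigma} reads $\sigma'=-p'\,\delta x(0)+O(\tau^2)$. Then no
$\sigma$ vanishes to order exactly two, which is impossible as $e\ge2$.
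\end{proof}

\para{The potential of a family}
Let $B$ be a family of effective $1$-cycles in $Y$, of pure dimension $r$.
Pushing forward the $n$-th fibre power of the family, after compactifying it,
gives a cycle $B^{[n]}$ of dimension $r+n$ in $Y^n$. For $t\in H^*(Y)$ put
\[
\Pot_B(t)=\sum_n\frac1{n!}\int_{B^{[n]}}t^{\otimes n}.
\]
This is unchanged if $B$ is replaced by a dense open subset. It vanishes if the
supports of the cycles vary in fewer than $r$ parameters; we then call $B$
\emph{negligible}. For a complete family of stable maps, with universal curve
$\varpi$ and universal map $f$, we have
\[
\Pot_B(t)=\int_B\exp(\widehat t\,),\qquad \widehat t=\varpi_*f^*t .
\]
Subscripts that are cohomology classes denote directional derivatives of a
potential. The gradient is defined by $\int_Y\gamma\,\nabla\Phi=\Phi_\gamma$.

\para{The cusp potential}\label{cusppot}
With Novikov variables $\q^\beta$, put
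\[
\Phi(t)=\sum_{e>0}\q^\beta\,\Pot_{Z_\beta}(t).
\]
For $a,b\ge1$ and $i+j+2l=2a+2b-1-k$, let $N^k_{a,b}(i,j,l)$ count the
irreducible rational curves of bi-degree $(a,b)$ whose singular branches are $k$
ordinary cusps, and which pass through $i$ general points, touch $j$ general
$(1,1)$-curves, and have given general tangents at $l$ further general points.
With $e$ as in~\eqref{degree},
\begin{equation}\label{numbers}
N^k_{a,b}(i,j,l)=\int_{\ov Z_\beta}
\widehat F^{\,i}\;\widehat\Theta^{\,j}\;\widehat{\pt}^{\,l},
\end{equation}
so these numbers are Taylor coefficients of $\Phi$.

Indeed, the conditions ask the lift to meet a fibre, the lift of a
$(1,1)$-curve, or a general point of $Y$. Each of these meets all $G$-orbits
properly. Apply Kleiman's theorem~\cite{Kl} orbit by orbit. For general
translates, the intersection on the fibre power of the universal curve is
reduced and lies in any prescribed dense open set. So the solutions are curves
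as in Lemma~\ref{general}, and they satisfy the conditions at smooth points.
Each curve is counted once, because a general point of it is smooth and a
general tangent plane to it in $\P^3$ is tangent only once. In the same way,
$\Phi$ counts tangencies to general translates of any irreducible curves that
are not lines of the quadric.

\section{The contact potential}

\para{Legendrian stable maps}
Let $e>0$. For any genus-zero stable map $f:C\to Y$ of class $\beta$ we have
$H^0(f^*L^{-1})=0$. Hence
\[
E=\varpi_*(\omega_\varpi\otimes f^*L)
\]
is a vector bundle of rank $e-1$ on $\ov M=\ov M_{0,0}(Y,\beta)$. Its formation
commutes with adding marks. The form $f^*\alpha$ is a section of $E$, and its
zero scheme $\LL_\beta$ consists of the stable maps with Legendrian image.

Linearising the section gives a map $R\varpi_*f^*T_Y\to E$ along $\LL_\beta$.
This provides a perfect obstruction theory on $\LL_\beta$ with virtual tangent
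class $T^{\vir}_{\ov M}-E$. Its virtual class has dimension $e+1$ and is the
localised Euler class of $E$ on $[\ov M]^{\vir}$; see \cite{BF,KKP}. Writing
$q_i=\q^{A_i}$ and $\mathrm{Li}_3(q)=\sum_{d\ge1}q^d/d^3$, define
\[
\Psi^+(t)=\sum_{e>0}\q^\beta\int_{[\LL_\beta]^{\vir}}\exp(\widehat t\,),
\qquad
\Psi^0(t)=\sum_{i=1}^2\int_{\P^1}\mathrm{Li}_3\bigl(q_i\exp t_{(i)}\bigr).
\]
The \emph{contact potential} is $\Psi=\Psi^0+\Psi^+$. The following is the
associativity equation of twisted Gromov--Witten theory (cf.~\cite{CG}), with the
classes of degree zero taken into account.

\begin{prop}\label{wdvv}
In every degree $e>0$, the expression
\[
\Psi_{\gamma_1\gamma_2,\gamma_3,\gamma_4}
+\Psi_{\gamma_1,\gamma_2,\gamma_3\gamma_4}
+\int_Y\lambda\cdot\nabla\Psi_{\gamma_1,\gamma_2}\cdot
\nabla\Psi_{\gamma_3,\gamma_4}
\]
is symmetric in $\gamma_1,\dots,\gamma_4\in H^*(Y)$.
\end{prop}

\begin{proof}
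Pull back the equivalence of the boundary points of $\ov M_{0,4}$, multiply by
the Euler class of $E$, and apply the splitting axiom. Consider a splitting
$\beta=\beta'+\beta''$. If $e',e''>0$, the residue at the node gives an exact
sequence
\[
0\to E'\oplus E''\to E\to\ev^*L\to0,
\]
which accounts for the factor $\lambda$. If $e'=0$, then $E=E''$, so the first
twig contributes an ordinary Gromov--Witten invariant of $Y$. For $\beta'=0$
this gives the linear terms.

It remains to treat $\beta'=dA_i$. Here
$\ov M_{0,0}(Y,dA_i)=\ov M_{0,0}(\P^1,d)\times\P^1$, with obstruction bundle
$R_d\boxtimes\OO(2)$, where
\[
R_d=R^1\varpi_*f^*\OO(-2)
\]
has rank $2d-1$. By the Euler sequence, $R_d$ is an extension of
$R^1\varpi_*f^*\OO(-1)^{\oplus2}$ by $\OO$. The Aspinwall--Morrison
formula~\cite{V} says that the latter rank $2d-2$ bundle has Euler number
$1/d^3$. So the virtual class pushes forward to $2\,\pt/d^3$ on $\P^1$. Since
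$\rho_i^*(2\,\pt)=\iota_i^*\lambda$, the gradient of this part of the ordinary
potential is $\lambda\cdot\nabla\Psi^0$, as required.
\end{proof}

\section{Trees of Legendrian curves}

\para{Types}
A \emph{type} $T$ is a finite tree with vertices of two kinds. A \emph{positive
vertex} $v$ carries a class $\beta_v$ of degree $e_v>0$; we put $d_v=1$ and
$\ov Z_v=\ov Z_{\beta_v}$. A \emph{rule vertex} carries a class $\beta_v=d_vA_i$
with $d_v\ge1$; we put $e_v=0$ and let $\ov Z_v=\P^1$ be the family of rules in
$D_i$. No two rule vertices may be adjacent. We write $m_v$ for the valence of
$v$, and $\beta_T=\sum\beta_v$. In all cases $\dim\ov Z_v=e_v+1$.

\begin{lemma}\label{dimension}
Let $T$ be a type of degree $e$. The tuples $(C_v)\in\prod\ov Z_v$ in which
adjacent curves meet form a set of dimension at most $e+1$. Outside a subset of
dimension at most $e$, the following hold.
\begin{enumerate}
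\item[(i)] For positive $v$, the curve $C_v$ lies in $Z_{\beta_v}$, is immersed,
and is transverse to $D_1$ and $D_2$.
\item[(ii)] Adjacent curves are nowhere tangent; in particular they are distinct.
\item[(iii)] If $w\ne w'$ are neighbours of $v$ and $w$ is positive, then
$C_v\cap C_w\cap C_{w'}=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
Two Legendrian curves, possibly reducible, become disjoint after a general
translation of one of them. In the open orbit this is Kleiman's theorem. In
$D_i$ it holds because a Legendrian curve meets $D_i$ in finitely many points and
rules.

Let $B_v\subset\ov Z_v$ be $G$-invariant subvarieties. We claim that the tuples
in $\prod B_v$ with adjacent curves meeting form a set of dimension at most
$\sum\dim B_v-\#\{\text{edges}\}$. Cut an edge. The corresponding sets for the
two subtrees have $G$-invariant components. By the previous paragraph, meeting
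along the cut edge is a proper closed condition on each product of components.
The claim follows by induction. It gives the bound $e+1$ and, by
Lemma~\ref{general}, also (i).

For (ii) and (iii), assume (i) and cut the edge $vw$, where $w$ is positive. The
sets of tuples for the two subtrees have dimensions adding up to at most $e+2$.
So it suffices to fix one tuple for each, and to show that the $g\in G$ for which
$gC_w$ violates the condition form a set of dimension at most $4=\dim G-2$.

The translates through a given point form a set of dimension at most $1+3$ if
the point is in the open orbit, and at most $0+4$ if it is in $D_i$. This shows
that (iii) follows from (ii), since then $C_v\cap C_{w'}$ is finite. It also
disposes of tangencies on $D_i$ when $v$ is positive. When $v$ is a rule vertex
there are no tangencies, by (i).

Finally consider tangencies in the open orbit. The stabiliser of a point there
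has dimension $3$. It acts transitively on the Legendrian directions not tangent
to the fibre, as one sees from the maps $y\mapsto y/(1-cy)$ at $(0,0,1)$.
Tangencies in such a direction therefore give dimension at most $1+1+2$. A curve
that is not a fibre is tangent to fibres at finitely many points, so tangencies
in the fibre direction give dimension at most $1+3$, unless both curves are
fibres. In that last case $gC_w=C_v$ passes through a given point.
\end{proof}

\para{Configurations}
A \emph{configuration} of type $T$ is a tuple $(C_v)$ satisfying (i)--(iii)
together with, for each edge, a point on each of the two normalisations, the two
points having the same image in $Y$. Let $B_T$ be the space of configurations,
regarded as a family of cycles $\sum d_vC_v$. A configuration is
\emph{separated} if the chosen points on each normalisation are distinct. The
separated ones form an open set $B_T^\circ$. By (iii), separation fails only when
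several rule vertices are attached at the same point of a positive curve. This
can happen on whole components of $B_T$.

\begin{lemma}\label{gluing}
The space $B_T$ is a transverse fibre product, smooth of dimension $e+1$ if
nonempty. If $\mathcal C_v^{m_v}$ is the $m_v$-th fibre power of the universal
curve over $\ov Z_v$, and $\Delta$ is the diagonal class of $Y$, then
\[
\Pot_{B_T}(t)=\int_{\prod_v\mathcal C_v^{m_v}}
\ \prod_{\text{edges}}(\ev\times\ev)^*\Delta\ \prod_v\exp(d_v\widehat t\,).
\]
\end{lemma}

\begin{proof}
Cut an edge at a positive end $w$. On the side containing $w$, evaluation at the
cut point is a submersion to $Y$. Indeed, $G$ moves the point along its orbit, and
if that orbit is $D_i$, sliding the point along $C_w$ supplies the normal
direction. The first assertion follows by induction. The refined intersection
with the diagonals is thus a class of dimension $e+1$ which restricts to
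$[B_T]$ on the open set $B_T$. The rest of it is negligible by
Lemma~\ref{dimension}.
\end{proof}

\section{Multiple covers of a rule}

\para{Stable maps of a given type}\label{pieces}
Let $T$ be a type of class $\beta$ and positive degree. Start from a separated
configuration. At each rule vertex, choose an $m_v$-pointed stable map of degree
$d_v$ to the rule, sending the marks to the chosen points. Gluing gives a
Legendrian stable map. Let $\LL_T$ be the space of these data. It is proper over
$B_T^\circ$. It is smooth of dimension $e+1+\sum(2d_v-2)$, by the argument of
Lemma~\ref{gluing} and the smoothness of $\ov M_{0,m}(\P^1,d)$.

The maps in $\LL_\beta$ not obtained in this way have images varying in at most
$e$ parameters. To see this, cut the source into its irreducible components of
positive degree and its maximal connected subcurves of degree zero. Each of the
latter either covers a rule or is contracted. A contracted one meets at least
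three positive components; delete it and join one of these components to all the
others. The reduced images of the pieces form a tuple as in
Lemma~\ref{dimension}. If a positive component is a multiple cover, the type has
degree less than $e$. If a contracted subcurve was deleted, (iii) fails. In the
remaining case the map comes from $\LL_T$ as soon as (i)--(iii) hold.

The next lemma says that the nodes between the pieces cannot be smoothed, even
to first order. Its proof uses a normal section with poles at the nodes, as in
Gathmann's work on relative stable maps~\cite{Ga}.

\begin{lemma}\label{open}
The gluing map $\LL_T/\Aut T\to\LL_\beta$ is an open immersion.
\end{lemma}

\begin{proof}
It is a monomorphism with smooth source, so it suffices to show that it is
surjective on tangent spaces. Take a first-order deformation in $\LL_\beta$. At
the node $\zeta_j$ belonging to an edge, the deformed source is
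$\xi\eta=\varepsilon c_j$, with $\varepsilon^2=0$. We must show that all $c_j$
vanish. The deformation then restricts to each piece, and so is tangent to
$\LL_T$.

Write $x=x_0+x_1\xi+x_2\eta+\cdots$ and $p=p_0+p_1\xi+p_2\eta+\cdots$ near
$\zeta_j$. Expand $dy-p\,dx$ in terms of the generator $d\xi/\xi=-d\eta/\eta$ of
the dualising sheaf. The vanishing of its constant term gives
\begin{equation}\label{residue}
c_j\,(x_1p_2-x_2p_1)=0 .
\end{equation}
The contact plane projects isomorphically to the $(x,p)$-plane. So $c_j=0$
whenever the two branches are immersed with distinct tangents. By (i) and (ii),
this leaves only the nodes lying on a cover $R$ of a rule, at a point where the
differential of $f|_R$ vanishes.

Say the rule lies in $D_1$. The equation of $D_1$ vanishes on $R$ modulo
$\varepsilon$. Away from the $\zeta_j$ it is therefore $\varepsilon\sigma$, for
a section $\sigma$ of $f^*\OO(D_1)$ on $R$. If $\xi$ is the coordinate on $R$ at
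$\zeta_j$, the polar part of $\sigma$ there is $c_jp_2/\xi$, and $p_2\neq0$ by
(i). So it is enough to prove that $\sigma$ has no poles.

The restriction of $\OO(D_1)$ to the rule is isomorphic to its canonical bundle.
The differential of $f|_R$ thus turns $\sigma$ into a meromorphic section of
$\omega_R$. This section is regular, because the differential vanishes wherever
$c_j\ne0$. As $R$ has genus zero, it vanishes. Hence $\sigma=0$ on every
non-contracted component of $R$.

Now let $\zeta_j$ lie on a contracted component $K$. The nodes $\zeta_j$ on $R$
have distinct images, so the maximal connected contracted subcurve containing $K$
carries no other one of them. Thus $\sigma$ is constant on the other components
of that subcurve. By stability, $K$ has at least two further nodes, and each leads
through that subcurve to a non-contracted component of $R$. So $\sigma|_K$ is a
function with two zeros and at most one simple pole, and it vanishes.
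\end{proof}

For $d,m\ge1$ define
\[
\mu(d,m)=\int_{\ov M_{0,m}(\P^1,d)}c(R_d)\,
\prod_{j=1}^m\frac{\ev_j^*(\pt)}{1-\psi_j}.
\]

\begin{prop}\label{trees}
Summing over the types of positive degree,
\[
\Psi^+=\sum_T\frac{\q^{\beta_T}}{|\Aut T|}\,
\Bigl(\prod_{\text{rule vertices}}\mu(d_v,m_v)\Bigr)\Pot_{B_T^\circ}.
\]
\end{prop}

\begin{proof}
By \ref{pieces} and Lemma~\ref{open}, it suffices to push forward to $B_T^\circ$
the restriction of the virtual class to $\LL_T$. Since $\LL_T$ is smooth, this
restriction is the Euler class of the obstruction bundle~\cite{BF}. The class of
that bundle in $K$-theory is $T_{\LL_T}-T^{\vir}_{\ov M}+E$.

Restrict it to a general fibre of $\LL_T\to B_T^\circ$. This fibre is a product,
over the rule vertices, of smooth substacks of $\ov M_{0,m_v}(\P^1,d_v)$ of class
$\prod_j\ev_j^*(\pt)$. Along it, the positive pieces and the images of the
nodes $\zeta_j$ are fixed. The bundle $E$ is trivial: a section of
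$\omega\otimes f^*L$ is the same as a collection of sections on the positive
pieces, with simple poles at the nodes, whose residues add up to zero at each
node joining two of them and around each rule vertex.

The class $T^{\vir}_{\ov M}$ is the sum of the virtual tangent classes of the
pointed pieces and of the lines smoothing the nodes, minus one copy of $T_Y$ for
each edge. Up to trivial summands, the obstruction bundle is therefore
\[
\sum_{\text{rule vertices}}\Bigl(R_{d_v}-\sum_{j=1}^{m_v}T_j\Bigr),
\]
where $T_j$ is the tangent line of the cover at its $j$-th mark. Its Euler
number is $\prod\mu(d_v,m_v)$.
\end{proof}

To evaluate the weights, let $\tau_1,\tau_2\in\Q[[z_1,z_2]]$ be the solution of
\[
\tau_1=z_1\exp\tau_2,\qquad \tau_2=z_2\exp\tau_1,
\]
and put $U(z_1,z_2)=\tau_1+\tau_2-\tau_1\tau_2$.

\begin{prop}\label{weights}
We have
\begin{equation}\label{U}
s+\sum_{d,m\ge1}\mu(d,m)\,\frac{q^ds^m}{(m-1)!}=U(qs,s).
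\end{equation}
Explicitly, $\mu(d,m)=0$ for $d>m$, and otherwise (with $0^0=1$)
\[
\mu(d,m)=\frac{(m-1)!}{d!\,(m-d)!}\;d^{\,m-d-1}\,(m-d)^{d-1}.
\]
\end{prop}

\begin{proof}
Take $\beta=dA_1+mF$ and consider
\[
I=\int_{[\LL_\beta]^{\vir}}\widehat{\pt}\cdot\widehat{A_2}^{\,m-1}.
\]
In a separated configuration of this class, all positive curves are fibres. No
two of them are adjacent, by (ii), and each meets $D_1$ once. So the only type
that occurs is a star, with one rule vertex and $m$ fibres, and it has $m!$
automorphisms. Its configurations are dense in $\P^1\times(\P^1)^m$, where the
first factor records the rule and the others the positions of the fibres. If
$\theta_0,\dots,\theta_m$ are the point classes of the factors, then
$\widehat{A_2}=\theta_1+\dots+\theta_m$ and
$\widehat{\pt}=\theta_0\widehat{A_2}$. Proposition~\ref{trees} gives
$I=\mu(d,m)$.

On the other hand, every stable map of class $\beta$ lies in one of the surfaces
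$\Sigma=\{y=\mathrm{const}\}\cong\mathbb F_2$. Thus $\ov M_{0,0}(Y,\beta)$ is a
locally trivial fibration over $\P^1$, and its virtual class restricts to that of
$\ov M_{0,0}(\Sigma,\beta)$. Since $\pt=h_2A_2$, the number $I$ is the
Gromov--Witten invariant of $\Sigma$ with $m$ point insertions, twisted by the
Euler class of $E$.

Deform $\Sigma$ to $\P^1\times\P^1$. The bundle $L|_\Sigma$, of class $A_1+2F$,
becomes $\OO(1,1)$, and $\beta$ becomes the bi-degree $(d,m-d)$. Hence
$\mu(d,m)=M_{d,m-d}$, where $M_{i,j}$ denotes the invariant of $\P^1\times\P^1$
in bi-degree $(i,j)$, with $i+j$ point insertions, twisted by
$\varpi_*(\omega_\varpi\otimes f^*\OO(1,1))$. It vanishes for $j<0$. Clearly
$M_{1,0}=M_{0,1}=1$, and $M_{i,0}=M_{0,i}=0$ for $i\ge2$. Put
\[
W=\sum_{i+j\ge1} M_{i,j}\,\frac{z_1^iz_2^j}{(i+j-1)!},
\]
and let subscripts $1,2$ denote $z_1\partial/\partial z_1$ and
$z_2\partial/\partial z_2$.

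The proof of Proposition~\ref{wdvv} applies to this twisted theory, with
$\lambda=h_1+h_2$ and no curves of degree zero. At $t=\pt$, the derivatives of
its potential in the directions $\pt$ and $\lambda$ both equal $W$. The
equation for the four classes $h_1,h_1,h_2,h_2$ becomes
\[
W_{12}=W_{11}W_{22}-W_{12}^2 .
\]
This determines $W$ from $W(z_1,0)=z_1$ and $W(0,z_2)=z_2$. Differentiating the
equations for the $\tau_i$ gives $U_1=\tau_1$, $U_2=\tau_2$ and
\[
(U_{11},\,U_{22},\,U_{12})
=\frac{(\tau_1,\,\tau_2,\,\tau_1\tau_2)}{1-\tau_1\tau_2}.
\]
So $U$ satisfies the same equation and the same boundary conditions. Hence
$W=U$, which is~\eqref{U}.

Finally, $\tau_1$ is the exponential generating function of two-coloured trees
rooted at a vertex of the first colour, so $U$ counts the unrooted ones. The
complete bipartite graph $K_{i,j}$ has $i^{j-1}j^{i-1}$ spanning
trees~\cite{Sc}, and the explicit formula follows.
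\end{proof}

\section{Curves with any number of cusps}

\para{The potential of a rule}
The equation $r=U(qs,s)=(1+q)s+qs^2+\cdots$ can be solved for $s$ as a power
series in $q$ and $r$. Define $V(q,r)$ by
\begin{equation}\label{V}
\frac{\partial V}{\partial r}=\log\frac rs,\qquad V(q,0)=\mathrm{Li}_3(q).
\end{equation}
Its expansion begins
\[
V=q\exp r+q^2\Bigl(\frac18-\frac{3r}4+\frac{r^2}4\Bigr)\exp 2r+O(q^3).
\]

\begin{theorem}\label{main}
Let $P$ and $Q$ be the unique $H^*(Y)$-valued power series, vanishing at $\q=0$,
such that
\[
P=\nabla\Phi(t+P+Q),\qquad
Q=\sum_{i=1}^2\iota_{i*}\rho_i^*\,
\frac{\partial V}{\partial r}\bigl(q_i\exp t_{(i)},\,P_{(i)}\bigr).
\]
Then the cusp potential and the contact potential are related by
\begin{equation}\label{mainformula}
\Psi(t)=\Phi(t+P+Q)
+\sum_{i=1}^2\int_{\P^1}V\bigl(q_i\exp t_{(i)},\,P_{(i)}\bigr)
-\int_Y\Bigl(\tfrac12P^2+PQ\Bigr).
\end{equation}
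At $t=u_1A_1+u_2A_2+uF+z\,\pt$, the part of $\Phi$ of degree $e\le3$ is
\begin{equation}\label{initial}
\q^F\,(u_1u_2+z)+\q^{\Theta}\Bigl(\frac{u^3}6+uz\Bigr).
\end{equation}
These two formulae and Proposition~\ref{wdvv} determine recursively all the
characteristic numbers $N^k_{a,b}(i,j,l)$, for every bi-degree $(a,b)$ and every
number of cusps $k$.
\end{theorem}

\begin{proof}
\emph{Removing the separation condition.} Write
$V=\sum\nu(d,m)\,q^dr^m/m!$. We claim that
\begin{equation}\label{alltrees}
\Psi^+=\sum_T\frac{\q^{\beta_T}}{|\Aut T|}\,
\Bigl(\prod_{\text{rule vertices}}\nu(d_v,m_v)\Bigr)\Pot_{B_T}.
\end{equation}
Given a general point of a component of $B_T$, merge any rule vertices attached
at the same point of a positive curve, and add their multiplicities $d_v$. The
cycle does not change. By Lemma~\ref{dimension}, the result is again a
configuration, and it is separated.

Conversely, the configurations that merge to a given separated one are obtained
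by \emph{splitting} each of its rule vertices independently. A splitting of a
vertex with multiplicity $d$ and $m$ neighbours is a bipartite tree. One part
consists of the $m$ neighbours, and the other of new rule vertices whose
multiplicities add up to $d$. By Proposition~\ref{trees}, the claim thus follows
if
\[
\mu(d,m)=\sum_{\text{splittings}}\frac1{|\Aut|}\prod\nu(d_v,m_v),
\]
where automorphisms fix the neighbours. Root the splittings at a neighbour, and
let $r(q,s)$ be the exponential generating function of the rooted splittings,
including the term $s$ for a neighbour alone. Deleting the root shows that
\[
r=s\exp\Bigl(\frac{\partial V}{\partial r}(q,r)\Bigr).
\]
By~\eqref{V}, the unique solution is $r=U(qs,s)$. By~\eqref{U}, this is the
required identity.

\emph{Summing the trees.} The types consisting of a single rule vertex contribute
$\Psi^0$ to the sum in~\eqref{alltrees}, so the sum over all types is $\Psi$. By
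Lemma~\ref{gluing}, each term is obtained by contracting, with the Poincar\'e
pairing along the edges, derivatives of $\Phi$ at the positive vertices and the
tensors
\[
(\gamma_1,\dots,\gamma_m)\longmapsto
\nu(d,m)\int_{\P^1}\bigl(q_i\exp t_{(i)}\bigr)^d\prod_j(\gamma_j)_{(i)}
\]
at the rule vertices. The equations defining $P$ and $Q$ say that these series
are the sums over trees with one free half-edge, placed at a positive vertex and
at a rule vertex respectively. So the three expressions
\[
\Phi(t+P+Q),\qquad
\sum_i\int_{\P^1}V\bigl(q_i\exp t_{(i)},P_{(i)}\bigr),\qquad
\int_Y\bigl(\tfrac12P^2+PQ\bigr)
\]
are the sums over trees with a marked positive vertex, a marked rule vertex, and
a marked edge. A tree has one more vertex than it has edges, and
\eqref{mainformula} follows.

\emph{The initial values.} The fibres contribute
$\int_S\exp(\pi_*t)=u_1u_2+z$. There is one $(1,1)$-curve through three points,
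and one through a point and a flag. It remains to see that insertions $A_i$ give
zero in the class $\Theta$. Lifts of smooth $(1,1)$-curves miss $D_i$. Any other
member of $\ov Z_\Theta$ is supported on two rules and the fibre joining them.
Those meeting a given rule therefore vary in one parameter, so the
two-dimensional class $\widehat{A_i}\cap[\ov Z_\Theta]$ is negligible. This
proves~\eqref{initial}.

\emph{The recursion.} The coefficient of $\q^\beta$ on the right of
\eqref{mainformula} is that of $\Phi$, plus an expression in the coefficients of
$\Phi$ for classes that are componentwise smaller. So $\Phi$ and $\Psi$ determine
each other, and \eqref{initial} gives $\Psi$ in all degrees $e\le3$. (Divisor
insertions only contribute their degree on $\beta$, and the unit class gives
zero.)

Let $e\ge4$, and argue by induction on $a+b+e$ and then on the number of
insertions of codimension at least two. There are at least three such insertions,
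since each imposes at most two of the $e+1$ conditions. If $H$ is a divisor class
and $\gamma',\gamma''$ have codimension at least two, then $\gamma'\gamma''=0$,
and Proposition~\ref{wdvv} gives
\begin{align*}
\Psi_{H\gamma,\gamma',\gamma''}
={}&\Psi_{H\gamma',\gamma,\gamma''}+\Psi_{H,\gamma',\gamma\gamma''}\\
&+\int_Y\lambda\,\bigl(\nabla\Psi_{H,\gamma'}\nabla\Psi_{\gamma,\gamma''}
-\nabla\Psi_{H,\gamma}\nabla\Psi_{\gamma',\gamma''}\bigr).
\end{align*}
The quadratic terms involve smaller classes. If some insertion has codimension
two, write it as a sum of products $H\gamma$ of divisors. The linear terms on the
right then have fewer insertions of codimension at least two. Otherwise all
insertions are points, and the linear terms on the right vanish. This determines
$\Psi$, hence $\Phi$, and hence the numbers~\eqref{numbers}.
\end{proof}

For $k=0$ and $k=1$ the theorem computes the numbers of irreducible curves found
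in \cite{GKP} and \cite{K}. No further correction for reducible curves or multiple
covers is needed.

\begin{example}
In small cases it is quickest to use Proposition~\ref{wdvv} with four divisor
classes, and to subtract the trees using Proposition~\ref{trees}. With point
conditions only, one finds the following.
\[
\begin{array}{c|c|c|r|r|r}
(a,b)&k&\text{points}&\text{coefficient of }\Psi&\text{reducible trees}&N^k_{a,b}\\
\hline
(2,2)&1&6&68&44&24\\
(2,2)&2&5&104&104&0\\
(3,2)&2&7&1516&1372&144\\
(3,2)&3&6&1304&1304&0\\
(3,3)&4&7&53830&53290&540
\end{array}
\]
In the third line, for instance, the trees are $392$ pairs of tangent curves,
$336$ cuspidal curves joined to a rule by a fibre, and $644$ triples of curves
joined by two fibres. A number involving a tangency is $N^2_{3,2}(6,1,0)=504$.

Each line of the table can be compared with an independent count. The value $24$
agrees with Kock's formula, and the two zeros are forced by~\eqref{bound}. In the
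third line, the discriminant of the equation with respect to its quadratic
variable is a binary sextic, which must be a cube. The cubes form a surface of
degree $9$ in $\P^6$, and $2^4\cdot9=144$. Finally, $540$ is half the number of
irreducible Legendrian cubics in $\P^3$ meeting seven lines~\cite{M2}, as one
expects from the two-to-one contact map $\P^3\dashrightarrow Y$.
\end{example}

\begin{remark}\label{limits}
For a single cusp, Kock also prescribes its position, and for curves without
cusps he treats a triple contact. We have not extended these two results. Such
conditions involve the derivative of the lift, so they are satisfied
automatically at the branch points of a multiple cover. They can therefore detect
cycles that are negligible in our sense. Nor does the proof cover blow-ups of the
quadric. There the lift of a $(-1)$-curve has degree $-1$, and its multiple covers
violate the dimension count of \ref{pieces}.
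\end{remark}

\end{document}
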